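# A short proof of slope 2/3 homological stability for symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Sierra–Wahl homological stability theorem for even and odd symplectic groups. It consists of one lemma of linear algebra, one filtration applied twice, and Quillen's spectral sequence argument. The proof recovers the known range for principal ideal domains, extends that range to all commutative rings of stable rank at most two, and improves the constant for all other commutative rings of finite stable rank.

## 1. Introduction

Let $R$ be a nonzero commutative ring. Let $\mathrm{Sp}_{2g}(R)$ be the isometry group of the alternating form with symplectic basis $e_1,f_1,\dots,e_g,f_g$. The odd symplectic group $\mathrm{Sp}_{2g-1}(R)$ is the stabilizer of $e_g$. It contains $\mathrm{Sp}_{2g-2}(R)$ as the stabilizer of both $e_g$ and $f_g$. Homology has integer coefficients unless others are shown.

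The *stable rank* of $R$ is the least $s\ge1$ with the following property: for every unimodular row $(r_1,\dots,r_s,w)$ there are $t_i\in R$ such that $(r_1+t_1w,\dots,r_s+t_sw)$ is unimodular. Throughout, we assume that $s$ is finite and put
$$c=\begin{cases}0&\text{if } s\le 2,\\ s-1&\text{if } s\ge 3.\end{cases}$$

**Theorem.** *We have*
$$H_k(\mathrm{Sp}_n(R),\mathrm{Sp}_{n-1}(R))=0\qquad\text{for } n\ge 3k+c+1.$$
*Moreover, for even $n$ the inclusion $\mathrm{Sp}_n(R)\to \mathrm{Sp}_{n+1}(R)$ has a retraction.*

The long exact sequence of a pair gives the usual formulation.

**Corollary.** *The map $H_i(\mathrm{Sp}_n(R))\to H_i(\mathrm{Sp}_{n+1}(R))$ is surjective for $i\le\frac{n-c}3$. It is injective for $i\le \frac{n-c-3}3$ if $n$ is odd, and for all $i$ if $n$ is even. Hence $H_i(\mathrm{Sp}_{2g}(R))\to H_i(\mathrm{Sp}_{2g+2}(R))$ is surjective for $i\le\frac{2g-c}3$ and bijective for $i\le\frac{2g-c-2}3$.*

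### Previous results

Stability with slope $1/2$ in $g$ was proved by Charney [Ch] for Dedekind domains, and by Mirzaii and van der Kallen [MvdK] for rings of finite unitary stable rank $usr(R)$. Larger slopes are known for special rings: slope $1$ for fields other than $\mathbb F_2$ [SpW], and slope $2$ for local rings with infinite residue field [Sch].

The best general result is Theorem A of Sierra and Wahl [SW]. It is the Corollary with $c$ replaced by $0$ when $R$ is a principal ideal domain (PID), and by $2\,usr(R)+2$ otherwise. I know of no other proof of it.

The Corollary contains their theorem. Indeed, $s\le usr(R)$ by the definition of $usr$ in [SW], so $c<2\,usr(R)+2$. Also, a PID has $s\le2$, by the following standard argument. Let $(a,b,w)$ be unimodular. We may assume $w\neq0$ and, after adding $w$ to $a$ if necessary, $a\ne0$. Let $t$ be the product of the primes that divide $a$ but not $b$. Then no prime divides both $a$ and $b+tw$.

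### What is new

The main contribution is the simpler proof. The smaller constant is a by-product. For example, $c=0$ now applies to all Dedekind domains, since these have $s\le2$ [Ba]. We do not treat the supplementary results of [SW] on twisted coefficients.

We keep the complex of disordered arcs from [SW], but control it by a different invariant, the rank of a bilinear pairing. This rank drops by at most one on passing to a hyperplane. We also observe that a weak acyclicity bound for unimodular sequences is enough, and that it follows from the same filtration that handles disordered arcs. The two proofs compare as follows.

| In [SW] | Here |
|---|---|
| Comparison of arc genus and hyperbolic genus, using cancellation of hyperbolic planes | Lemma 1 |
| Connectivity of posets of unimodular sequences (Appendix A), Cohen–Macaulay and join complexes | Proposition 3 |
| Simplicial approximation and surgery on discs, with characteristic 2 treated separately | Lemma 2 and Proposition 4 |
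| Two cancellation theorems and a classification of forms over PIDs (Appendix B) | Two transvections, in Lemma 5 |
| A braiding imported from surfaces, and the stability machine of [RWW, Kr] | The direct argument of Section 5 |

The only results we quote in the proof are Shapiro's lemma and the spectral sequences of a group acting on a chain complex [Br, III.6 and VII.5].

Several ideas are borrowed. The model in Section 2 and the complex $W$ are from [SW]. The notion of a bad letter in Proposition 4 comes from the bad simplex arguments of [RW, HVW, SW]. Proposition 3 is a weak variant of van der Kallen's acyclicity theorem [vdK], and Lemma 1 uses the stable rank in the manner of Bass. The method of Section 5 is Quillen's.

## 2. A model for the groups

A *space* is an $R$-module $M$ with an alternating bilinear form $x\cdot y$ and a surjective linear map $\partial\colon M\to R$. We write $K=\ker\partial$ and $A=\partial^{-1}(1)$. Elements of $A$ are called *arcs*. For $u\in K$ and $t\in R$, the transvection
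$$T_{u,t}(x)=x+t(x\cdot u)u$$
is an automorphism of the space $M$.

Let $M_n$ be the space with basis $v_0,\dots,v_n$, where $\partial v_i=1$ and $v_i\cdot v_j=1$ for $i<j$. This is $X^{\#(n+1)}$ in [SW]. Write $K_n$, $A_n$ and $G_n$ for its kernel, its set of arcs and its automorphism group. We have
$$M_{n-1}=\{x\in M_n : x\cdot v_n=\partial x\}.\tag{1}$$
So the stabilizer of $v_n$ preserves $M_{n-1}$, and every automorphism of $M_{n-1}$ extends to $M_n$ by fixing $v_n$. This identifies $G_{n-1}$ with the stabilizer of $v_n$ in $G_n$.

The vectors $u_j=v_j-v_{j-1}$, for $1\le j\le n$, form a basis of $K_n$, and
$$v_i\cdot u_j=\begin{cases}1&\text{if } i\in\{j-1,j\},\\0&\text{otherwise.}\end{cases}\tag{2}$$
Put $e_j=u_1+u_3+\dots+u_{2j-1}$ and $f_j=u_{2j}$. By (2),
$$v_i\cdot e_j=1\ \text{ for } i<2j,\qquad v_i\cdot e_j=0\ \text{ for } i\ge 2j.\tag{3}$$

It follows from (2) and (3) that $e_1,f_1,\dots,e_g,f_g$ is a symplectic basis of $K_{2g}$, and that the arc $z=v_{2g}-e_g$ is orthogonal to all of $M_{2g}=K_{2g}\oplus Rz$. It is the only such arc, so $G_{2g}$ fixes it. Restriction to $K_{2g}$ therefore identifies $G_{2g}$ with $\mathrm{Sp}_{2g}(R)$.

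Since $v_{2g}=z+e_g$ and $v_{2g-1}=v_{2g}-f_g$, the subgroup $G_{2g-1}$ is the stabilizer of $e_g$, and $G_{2g-2}$ is the stabilizer of both $e_g$ and $f_g$. Thus $G_n=\mathrm{Sp}_n(R)$ for all $n$, compatibly with the inclusions.

The action of $G_{2g-1}$ on $(K_{2g}\cap e_g^\perp)/Re_g\cong K_{2g-2}$ defines a retraction $G_{2g-1}\to G_{2g-2}$. This proves the last sentence of the Theorem.

## 3. Two lemmas

### The rank of a pairing

A *word* is a finite sequence, possibly empty, and $|\tau|$ denotes the length of a word $\tau$.

Let $P$ and $Q$ be submodules of a space. A word $\tau=(x_1,\dots,x_m)$ of vectors is *$Q$-independent* if the map
$$Q\to R^m,\qquad y\mapsto (x_1\cdot y,\dots,x_m\cdot y)$$
is onto. Equivalently, there are *dual vectors* $y_1,\dots,y_m\in Q$ with $x_i\cdot y_j=\delta_{ij}$. It is enough to find $y_j\in Q$ for which the matrix $(x_i\cdot y_j)$ is invertible.

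For a $Q$-independent word $\tau$, let $Q_\tau$ be the kernel of this map. Then $Q/Q_\tau\cong R^m$, and for every word $\alpha$,
$$\alpha\tau\text{ is $Q$-independent}\iff \alpha\text{ is $Q_\tau$-independent}.\tag{4}$$

Let $\operatorname{rk}(P,Q)$ be the supremum of the lengths of $Q$-independent words in $P$. The description by dual vectors shows that $\operatorname{rk}(P,Q)=\operatorname{rk}(Q,P)$.

**Lemma 1.**

(a) *If $\phi\colon P\to R$ is linear and onto, and $\operatorname{rk}(P,Q)\ge s$, then there are $x\in P$ and $y\in Q$ with $\phi(x)=x\cdot y=1$.*

(b) *Let $P'\subset P$ be a submodule with $P/P'\cong R^m$, and let $r\ge c+1$. If $\operatorname{rk}(P,Q)\ge r+m$, then $\operatorname{rk}(P',Q)\ge r$. By symmetry, the same holds in the second variable.*

*Proof.* Let $\phi\colon P\to R$ be onto. Let $(x_1,\dots,x_\ell)$ be a word in $P$ with dual vectors $y_j\in Q$, where $\ell\ge s$. Choose $x_0\in P$ with $\phi(x_0)=1$, and put
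$$w=x_0-\sum_{i\le s}(x_0\cdot y_i)x_i.$$
Then $w\cdot y_j=0$ for $j\le s$, and the row $(\phi x_1,\dots,\phi x_s,\phi w)$ is unimodular. After adding multiples of $w$ to $x_1,\dots,x_s$, we may therefore assume that $(\phi x_1,\dots,\phi x_s)$ is unimodular. This changes $x_i\cdot y_j$ only when $i\le s<j$, so the word remains $Q$-independent. Choose $x=\sum_{i\le s}\lambda_ix_i$ with $\phi(x)=1$.

For (a), take this $x$ and $y=\sum_{j\le s}\phi(x_j)y_j$.

For (b), induction on $m$ reduces us to $m=1$. So let $P'=\ker\phi$ and $\ell=r+1\ge c+2$. Then either $\ell>s$ or $\ell=s=2$.

If $\ell>s$, add a multiple of $x$ to $x_\ell$ to arrange that $\phi(x_\ell)=1$. The vectors $x_i-\phi(x_i)x_\ell$, for $i<\ell$, then form a $Q$-independent word of length $r$ in $P'$.

If $\ell=s=2$, then $r=1$. The vector $\phi(x_2)x_1-\phi(x_1)x_2$ lies in $P'$ and has the dual vector $\lambda_2y_1-\lambda_1y_2$. ∎

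### Filtering words by their tails

A *word complex* $L$ is a set of words that contains the empty word $\varnothing$ and is closed under deleting letters. Let $C_p(L)$ be the free abelian group on its words of length $p\ge0$, with differential
$$d(a_1,\dots,a_p)=\sum_{i=1}^p(-1)^{i-1}(a_1,\dots,\widehat{a_i},\dots,a_p).$$
Write $H_*(L)$ for its homology. **We grade by length**, so $H_k(L)$ is reduced homology in dimension $k-1$. In particular, $H_0(L)=0$ means that $L$ contains a one-letter word. If $H_1(L)=0$, then any two one-letter words are joined by a path whose edges are two-letter words.

Suppose that each letter of each word of $L$ is declared *good* or *bad* in that word, subject to two rules:

- whether a letter is good depends only on that letter and the part of the word after it;
- a good letter stays good when other letters are deleted.

A *tail* is a word of $L$ that is empty or begins with a bad letter. For a tail $\tau$, define the word complex
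$$L_\tau=\{\alpha : \alpha\tau\in L,\text{ and every letter of $\alpha$ is good in }\alpha\tau\}.$$
Thus $L_\varnothing$ consists of the words with no bad letter.

**Lemma 2.** *If $H_{k-|\tau|}(L_\tau)=0$ for every nonempty tail $\tau$ with $|\tau|\le k$, then $H_k(L,L_\varnothing)=0$.*

*Proof.* Cut each word just before its first bad letter, or at its end if it has none. This writes it uniquely as $\alpha\tau$, with $\tau$ a tail and $\alpha\in L_\tau$. Deleting a letter of $\alpha$ leaves the tail unchanged. Deleting a letter of $\tau$ shortens the tail, because the letters of $\alpha$ stay good.

So the words whose tails have length at most $m$ span a subcomplex $F_m$. We have $F_0=C_*(L_\varnothing)$ and
$$F_m/F_{m-1}\cong\bigoplus_{\text{tails }\tau,\ |\tau|=m}C_{*-m}(L_\tau).$$
Hence $H_k(F_m/F_{m-1})=0$ for all $m\ge1$. The filtration is finite in each degree, and the lemma follows. ∎

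## 4. Acyclicity

Let $P$ and $Q$ be submodules of a space, and let $B$ be a coset of $P$. Write $U(B,Q)$ for the word complex of $Q$-independent words in $B$.

**Proposition 3.** *If $\operatorname{rk}(P,Q)\ge 2k+c+1$, then $H_k(U(B,Q))=0$.*

*Proof.* We use induction on $k\ge0$. Put $L=U(B,Q)$ and $\ell=2k+c+1$. Choose $x_1,\dots,x_\ell\in P$ with dual vectors $y_1,\dots,y_\ell\in Q$, and put $y=y_\ell$.

Since $x_\ell\cdot y=1$, the function $x\mapsto x\cdot y$ takes every value on $B$. Choose $v\in B$ with $v\cdot y=1$, and let $B'=\{x\in B: x\cdot y=0\}$. This is a coset of $P'=\{x\in P:x\cdot y=0\}$. As $P'$ contains $x_1,\dots,x_{\ell-1}$, we have $\operatorname{rk}(P',Q)\ge 2k+c$.

Call a letter good if it lies in $B'$. By (4), $L_\tau=U(B',Q_\tau)$ for every tail $\tau$. Suppose that $\tau$ has length $m$ with $1\le m\le k$. Then
$$2k+c\ \ge\ \bigl(2(k-m)+c+1\bigr)+m,$$
so Lemma 1(b) gives $\operatorname{rk}(P',Q_\tau)\ge 2(k-m)+c+1$. By induction, $H_{k-m}(L_\tau)=0$. Lemma 2, whose hypothesis is vacuous when $k=0$, now shows that $H_k(L_\varnothing)\to H_k(L)$ is onto.

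This map is also zero. If $\alpha\in L_\varnothing$, then $y\in Q_\alpha$ and $v\cdot y=1$, so $v\alpha\in L$ by (4). The formula $d(v\alpha)=\alpha-v\,d\alpha$ shows that the inclusion $C_*(L_\varnothing)\to C_*(L)$ is null-homotopic. ∎

For a space $M$ with kernel $K$ and set of arcs $A$, define
$$W(M)=\{(a_1,\dots,a_p)\in U(A,K)\ :\ a_i\cdot a_j=1\text{ for all }i<j\}.$$
This is the ordered version of the disordered arc complex of [SW].

**Proposition 4.** *If $\operatorname{rk}(M,K)\ge 3k+c+1$, then $H_k(W(M))=0$.*

*Proof.* We use induction on $k$, for all spaces at once.

Let $k=0$. Then $\operatorname{rk}(M,M)\ge s$. This is clear if $s\ne2$, since then $c+1=s$. If $s=2$, the hypothesis provides two vectors with product $1$, and they form an $M$-independent word of length two. Lemma 1(a), applied to $\partial$, now gives an arc $a$ and a vector $y\in M$ with $a\cdot y=1$. The vector $y-\partial(y)a$ lies in $K$ and is dual to $a$. Hence $(a)\in W(M)$, and $H_0(W(M))=0$.

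Let $k\ge1$, and put $L=U(A,K)$. Lemma 1(b) gives
$$\operatorname{rk}(K,K)\ge 3k+c\ge 2k+c+1,$$
so $H_k(L)=0$ by Proposition 3.

Call a letter $a$ good if $a\cdot b=1$ for every later letter $b$. Then $L_\varnothing=W(M)$, so it suffices to prove that $H_{k+1}(L,L_\varnothing)=0$. By Lemma 2, it is enough to show that
$$H_{k+1-m}(L_\tau)=0$$
for every nonempty tail $\tau=(a_1,\dots,a_m)$ with $m\le k+1$. The last letter of a word is always good, so $m\ge2$.

Consider the linear map
$$\psi\colon M\to R^m,\qquad \psi(x)=(x\cdot a_1-\partial x,\ \dots,\ x\cdot a_m-\partial x),$$
and put $M'=\ker\psi$. Since $\tau$ is $K$-independent, $\psi(K)=R^m$. Hence $M=M'+K$, so $\partial$ is onto on $M'$. Thus $M'$ is a space. Its kernel is $K_\tau$, and its arcs are the $a\in A$ with $a\cdot a_i=1$ for all $i$. By (4),
$$L_\tau=W(M').$$

It remains to bound $\operatorname{rk}(M',K_\tau)$. Put $P=M'+Ra_1$. Since $a_1$ is orthogonal to $K_\tau$, we have
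$$\operatorname{rk}(M',K_\tau)=\operatorname{rk}(P,K_\tau).$$
The first coordinate of $\psi(a_1)$ is $-1$, so $M/P\cong R^m/R\psi(a_1)\cong R^{m-1}$. Also $K/K_\tau\cong R^m$. Put $r=3(k+1-m)+c+1$, so that $r\ge c+1$. Because $m\ge2$,
$$\operatorname{rk}(M,K)\ \ge\ r+3(m-1)\ \ge\ r+(m-1)+m.\tag{5}$$
Applying Lemma 1(b) in each variable gives $\operatorname{rk}(P,K_\tau)\ge r$. Since $k+1-m<k$, induction gives $H_{k+1-m}(W(M'))=0$, as required. ∎

Inequality (5) is the source of the slope: a tail of length two lowers the degree by one and the rank by at most three.

## 5. Proof of the Theorem

Put $W_n=W(M_n)$. By (2), the matrix $(v_i\cdot u_j)_{1\le i,j\le n}$ is unitriangular. So $(v_1,\dots,v_n)\in W_n$, and $\operatorname{rk}(M_n,K_n)\ge n$. Proposition 4 gives
$$H_k(W_n)=0\qquad\text{for } n\ge 3k+c+1.\tag{6}$$
The group $G_n$ acts on $W_n$. For $0\le p\le n$, the word $\sigma_p=(v_{n-p+1},\dots,v_n)$ lies in $W_n$ and has stabilizer $G_{n-p}$.

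**Lemma 5.** *If $p\le n-c-2$, then $G_n$ acts transitively on the words of length $p$ in $W_n$.*

*Proof.* We first show that two arcs $a,b$ lie in the same orbit if some $y\in K_n$ satisfies $a\cdot y=b\cdot y=1$. Put $t=1-a\cdot b$ and $b'=T_{y,t}(b)=b+ty$. Then $a\cdot b'=1$, so $T_{b'-a,1}(a)=b'$.

Now let $p=1$, so that $n\ge c+3$. If $n=2g-1$, then by (3) the vector $y=e_g$ works for any two arcs. If $n$ is even, then $K_n$ has a symplectic basis, so $\operatorname{rk}(K_n,K_n)\ge n\ge c+3$. Proposition 3 gives $H_1(U(A_n,K_n))=0$. Any two letters of $W_n$ are therefore joined by a path of $K_n$-independent pairs of arcs. Each such pair admits a vector $y$ as above, by the definition of independence.

For $p>1$, use the case $p=1$ to move the last letter to $v_n$. By (1) and (4), the words of $W_n$ ending in $v_n$ are the words $\alpha v_n$ with $\alpha\in W_{n-1}$. The claim follows by induction on $p$, using the subgroup $G_{n-1}$. ∎

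We now prove, by induction on $k$, that $H_k(G_n,G_{n-1})=0$ for all $n\ge 3k+c+1$. The case $k=0$ is trivial. Fix $k\ge1$ and such an $n$, and consider the spectral sequence
$$E^1_{p,q}=H_q(G_n;C_p(W_n))\ \Longrightarrow\ H_{p+q}(G_n;C_*(W_n)).$$
By (6), the complex $C_*(W_n)$ has no homology in degrees $\le k$. Hence $E^\infty_{p,q}=0$ for $p+q\le k$.

**The first page.** For $p\le n$, Shapiro's lemma shows that the orbit of $\sigma_p$ contributes a direct summand $H_q(G_{n-p})$ to $E^1_{p,q}$. This applies in particular for $p\le k+2$. Since $k+1\le 3k-1\le n-c-2$, Lemma 5 shows that the summand is all of $E^1_{p,q}$ when $p\le k+1$.

We compute $d^1$ on these summands. Let $v_{j-1},v_j$ be consecutive letters of $\sigma_p$. By (2), the transvection $T_{u_j,1}$ carries the face of $\sigma_p$ omitting $v_j$ to the face omitting $v_{j-1}$. It commutes with $G_{n-p}$, because that group fixes $u_j$. So every face of $\sigma_p$ has the form $h\sigma_{p-1}$, where $h$ centralizes $G_{n-p}$.

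Under Shapiro's isomorphism, the corresponding face map is induced by the homomorphism $G_{n-p}\to G_{n-p+1}$, $\gamma\mapsto h^{-1}\gamma h$, which is the inclusion. Taking the alternating sum of the $p$ faces, we find that
$$d^1\colon H_q(G_{n-p})\to H_q(G_{n-p+1})$$
is the stabilization map for odd $p$, and zero for even $p$.

**The second page.** It follows that, for $p\le k+1$, the group $E^2_{p,q}$ is a quotient of
$$\begin{cases}\operatorname{coker}\bigl(H_q(G_{n-p-1})\to H_q(G_{n-p})\bigr)&\text{if $p$ is even},\\[2pt] \ker\bigl(H_q(G_{n-p})\to H_q(G_{n-p+1})\bigr)&\text{if $p$ is odd}.\end{cases}\tag{7}$$
For $p=0$ and $p=1$ it equals this group, since the columns $p\le2$ of the first page have been determined completely.

We claim that $E^2_{p,q}=0$ when $p+q=k+1$ and $p\ge2$.

- If $p$ is even, then $q<k$ and
$$3q+c+1\le n+3-3p\le n-p.$$
By induction $H_q(G_{n-p},G_{n-p-1})=0$, so the cokernel in (7) vanishes.

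- If $p$ is odd, then $p\ge3$, so $q+1<k$ and
$$3(q+1)+c+1\le n+6-3p\le n-p+1.$$
By induction $H_{q+1}(G_{n-p+1},G_{n-p})=0$, so the kernel in (7) vanishes.

**Conclusion.** By the claim, all differentials $d^r$ with $r\ge2$ into the positions $(0,k)$ and $(1,k-1)$ vanish. Those out of these positions vanish because their targets lie in negative columns. So $E^2=E^\infty=0$ in both positions.

By (7), this says that $H_k(G_{n-1})\to H_k(G_n)$ is surjective and that $H_{k-1}(G_{n-1})\to H_{k-1}(G_n)$ is injective. Hence $H_k(G_n,G_{n-1})=0$. Together with the retraction constructed in Section 2, this proves the Theorem. ∎
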